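\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Mazur's sign race and the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mazur asked whether the race between the primes with $a_p(E)>0$ and those with $a_p(E)<0$ is biased. For curves without complex multiplication its variance is infinite, which led Sarnak to predict that it is not. We replace the sign function by a smooth approximation and compute the limit of the logarithmic density as the smoothing is removed. We assume the Riemann Hypothesis, linear independence and, on average, minimal central vanishing for the symmetric power $L$-functions of $E$. The limit differs from $\frac12$ exactly when the $2$-adic valuation of the conductor is $3$, $5$ or $7$, and the winner is then decided by the root number of $\Sym^3E$. Every other curve without complex multiplication has a bias of the same kind at the threshold $a_p=\sqrt{2p}$.
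\end{abstract}
\maketitle

\section{Introduction}

Throughout, $E/\Q$ is an elliptic curve of conductor $N$ without complex multiplication. For $p\nmid N$ we write
$$a_p=p+1-\#E(\mathbb F_p)=2\sqrt p\cos\theta_p,\qquad \theta_p\in[0,\pi],$$
and sums over primes omit the divisors of $N$. By the Sato--Tate law \cite{BGHT}, the angles $\theta_p$ are equidistributed for the measure $d\mu=\frac2\pi\sin^2\theta\,d\theta$, so each sign of $a_p$ occurs half of the time. Mazur \cite{Ma} drew attention to the difference
$$T(x):=\#\{p\le x:a_p>0\}-\#\{p\le x:a_p<0\}.$$
His graphs show a preference for negative values when the rank of $E$ is large. They raise the question of whether $T(x)$ has a lasting bias, as in Chebyshev's race modulo $4$. Following Rubinstein and Sarnak \cite{RS}, one measures such a bias by the logarithmic density of the set where $T(x)>0$.

Sarnak \cite{Sa} analysed the problem by expanding $\sgn(\cos\theta)$ in the orthonormal basis $U_n(\theta)=\sin((n+1)\theta)/\sin\theta$ of $L^2(\mu)$. The sum of $U_n(\theta_p)$ is governed by the zeros of $L(s,\Sym^nE)$: the central zeros affect its mean, and the others make it oscillate. He found that the variances, added over $n$, give a divergent series, and concluded that the race should be unbiased (see also the account in \cite[\S2.1]{Dev}). Mazur and Stein \cite{MS} studied the corresponding series for the mean numerically, and Cha, Fiorilli and Jouve \cite{CFJ} carried the framework over to function fields. Devin \cite{Dev} proved a general theorem on limiting distributions involving infinitely many $L$-functions. She also showed that, for the CM curves $y^2=x^3\pm x$, the zeros forced by root numbers make the mean singular at certain angles, and she conjectured a complete bias for $y^2=x^3+x$. In the CM case the expected variance is finite.

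We show that without complex multiplication the forced zeros can make the mean diverge at exactly the same rate as the standard deviation. The infinite variance then fails to remove the bias, and we determine the curves for which this happens.

By Newton and Thorne \cite{NT}, each $L(s,\Sym^nE)$ with $n\ge1$ is the $L$-function of a cuspidal automorphic representation. We normalise it to have centre $\frac12$, and denote by $w_n$ its root number and by $r_n$ its order of vanishing at $\frac12$. Put $e_n:=r_n-\frac12(1-w_n)$ for odd $n$ and $e_n:=r_n$ for even $n$, so that $e_n\ge0$ counts the central zeros which are not forced by the functional equation.

\smallskip
\noindent\textbf{Hypothesis GRH} (Riemann Hypothesis): \textit{For every $n\ge1$, the non-trivial zeros of $L(s,\Sym^nE)$ have the form $\frac12+i\gamma$ with $\gamma\in\R$.}

\smallskip
\noindent\textbf{Hypothesis LI} (Linear Independence): \textit{The positive ordinates $\gamma$ of all these functions, listed together with multiplicity, are linearly independent over $\Q$.}

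\smallskip
\noindent\textbf{Hypothesis MV} (Minimal Vanishing on average): \textit{As $K\to\infty$, we have $\sum_{n\le K}e_n/n=o(\log K)$.}
\smallskip

Hypothesis MV places no restriction on the rank of $E$, or on any finite set of the $r_n$.

By a \emph{test function} we mean a smooth, even, $2\pi$-periodic function $V:\R\to\R$ with $\int V\,d\mu=0$. We set
$$S_V(x):=\sum_{p\le x}V(\theta_p),\qquad \delta(V):=\lim_{Y\to\infty}\frac1Y\operatorname{meas}\{0\le y\le Y:S_V(e^y)>0\},$$
and write $\underline\delta(V)$ for the lower limit. Fix any smooth odd function $h:\R\to\R$ with $h(u)=1$ for $u\ge1$. For $0<\alpha<\pi$ and small $\eps>0$, let
$$G_{\alpha,\eps}(\theta):=h\Big(\frac{\cos\theta-\cos\alpha}\eps\Big),\qquad V_{\alpha,\eps}:=G_{\alpha,\eps}-\int G_{\alpha,\eps}\,d\mu .$$
The sum attached to $V_{\alpha,\eps}$ compares a smoothed count of the primes satisfying $a_p>2\sqrt p\cos\alpha$ with its Sato--Tate prediction. For $\alpha=\pi/2$ it is Mazur's $T(x)$, with the weights $\pm1$ modified only at the primes with $|a_p|<2\eps\sqrt p$. The \emph{limiting density} at the threshold $\alpha$ is
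$$\delta_E(\alpha):=\lim_{\eps\to0}\delta(V_{\alpha,\eps}).$$
Finally, let $\Phi$ be the standard normal distribution function, and let $\nu$ be the number of primes at which $E$ has split multiplicative reduction.

\begin{theorem}[Mazur's race is biased $\Leftrightarrow$ $v_2(N)\in\{3,5,7\}$]\label{thm:mazur}
Assume GRH, LI and MV. Then $\delta_E(\pi/2)$ exists, does not depend on $h$, and is given by
$$\delta_E\Big(\frac\pi2\Big)=\begin{cases}
\Phi\Big(-\dfrac{2w_3+(-1)^\nu}6\Big)&\text{if }v_2(N)\in\{3,5,7\},\\[2mm]
\dfrac12&\text{otherwise.}\end{cases}$$
\end{theorem}

Sarnak's prediction is thus confirmed, in this sense, for all semistable curves and all curves of odd conductor. It fails for the curves of conductor $24$, $40$, $56$, $96$ and $128$, for example. In the first case of the theorem the density is approximately $0.3085$, $0.4338$, $0.5662$ or $0.6915$, and the primes with $a_p>0$ are favoured if and only if $w_3=-1$.

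\begin{remark}
The theorem is conditional, and it lets $x\to\infty$ before $\eps\to0$. We do not prove that the set where the unsmoothed function $T(x)$ is positive has a logarithmic density. Appendix \ref{app} gives a heuristic reason to expect the same answer for it. For Theorem \ref{thm:mazur}, the three hypotheses are needed only for odd $n$.
\end{remark}

The next result treats all thresholds. It shows that the curves for which Mazur's race is fair have a bias elsewhere.

\begin{theorem}[Every curve has a biased threshold]\label{thm:threshold}
Assume GRH, LI and MV. For every $0<\alpha<\pi$ we have $\delta_E(\alpha)=\Phi(\kappa(\alpha))$, where
\begin{equation}\label{eq:kappa}
\kappa(\alpha):=\begin{cases}\displaystyle-\frac1{12}\sum_{j=1}^{12}w_{2j-1}\cos(2j\alpha)&\text{if }\alpha\in\frac\pi{12}\Z,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Moreover $\kappa(\pi/4)=0$ if $v_2(N)\in\{3,5,7\}$, and $\kappa(\pi/4)=(2w_3-(-1)^\nu)/6$ otherwise. Hence exactly one of the two thresholds $a_p=0$ and $a_p=\sqrt{2p}$ is biased. If $E$ is semistable, then $\delta_E(\pi/4)=\Phi(w_1/2)$.
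\end{theorem}

These densities stay away from $0$ and $1$. For the weight $-a_p/\sqrt p$, Fiorilli \cite{Fi} obtained densities tending to $1$, under the Riemann Hypothesis and a bound on multiplicities, along a conjectural sequence of curves whose analytic ranks grow faster than $\sqrt{\log N}$. With odd polynomial weights, any one curve suffices.

\smallskip
\noindent\textbf{Hypothesis BM} (Bounded Multiplicity): \textit{There is a constant $C=C(E)$ such that $\sum_{n\text{ odd}}\ord_{s=\frac12+i\gamma}L(s,\Sym^nE)\le C$ for every real $\gamma\ne0$.}

\begin{theorem}[Extreme bias for a fixed curve]\label{thm:extreme}
Assume GRH and BM. For every $\lambda<1$ there is an odd polynomial $P$ such that $\sum_{p\le x}P(a_p/\sqrt p)>0$ on a set of lower logarithmic density greater than $\lambda$.
\end{theorem}

The prime $2$ enters through the following unconditional statement.

\begin{proposition}\label{prop:signs}
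Put $W_j:=w_{2j-1}$. Let $f=1$ if $v_2(N)\in\{3,5,7\}$, and $f=0$ otherwise. Then
$$W_{j+6}=-(-1)^{f(j+1)}W_j\quad(j\ge1),\qquad W_4=-(-1)^fW_2,\qquad W_6=-(-1)^{f+\nu}.$$
In particular the sequence $W_j$ has period $12$. If $E$ is semistable, then $W_1=W_2=-(-1)^\nu$.
\end{proposition}

\begin{remark}
The local root numbers of $\Sym^nE$ were studied by Martin and Watkins \cite[\S4.3]{MW}, who observed the role of the parity of $v_2(N)$ experimentally, and by Dummigan, Martin and Watkins \cite{DMW}. We claim no novelty for the local signs themselves. We include a direct proof of the relations that we need.
\end{remark}

\section{Proof of the root number relations (Proposition \ref{prop:signs})}

We compare $W_{j+6}$ with $W_j$ one place at a time. The real place always contributes a change of sign. At a finite place the only delicate case is that of an irreducible representation. Its image is then a finite subgroup of $\mathrm{SL}_2(\CC)$, and a change of sign requires an element of order $8$.

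Let $\rho$ be the Weil--Deligne representation of $E$ at a prime $p$, twisted by a half-integral power of the absolute value so that $\det\rho=1$. Its conductor exponent is $a(\rho)=v_p(N)$. The representations $\Sym^{2j-1}\rho$ are symplectic. We use the following standard properties of local root numbers, for which see \cite{Ro}. The root number $w(\tau)$ of a symplectic representation $\tau$ is $\pm1$, is independent of the additive character, and is multiplicative in direct sums. Let $\eta$ be the unramified quadratic character and let $\chi$ be any character. Then
\begin{equation}\label{eq:rules}
w(\chi\oplus\chi^{-1})=\chi(-1),\qquad w(\tau\otimes\eta)=(-1)^{a(\tau)}w(\tau).
\end{equation}
If $\chi^2=1$ and $\mathrm{sp}(2j)$ is the self-dual special representation of dimension $2j$, then
\begin{equation}\label{eq:special}
w(\chi\otimes\mathrm{sp}(2j))=\begin{cases}-\chi(p)&\text{if $\chi$ is unramified,}\\ \chi(-1)^j&\text{if $\chi$ is ramified.}\end{cases}
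\end{equation}

\begin{lemma}\label{lem:local}
Let $f_p=f$ if $p=2$, and $f_p=0$ if $p$ is odd. The signs $W_{j,p}:=w(\Sym^{2j-1}\rho)$, $j\ge1$, extend to an even function of $j\in\Z$ which satisfies
\begin{equation}\label{eq:local}
W_{j+6,p}=(-1)^{f_p(j+1)}W_{j,p}.
\end{equation}
We have $W_{0,p}=-1$ if $E$ has split multiplicative reduction at $p$, and $W_{0,p}=1$ otherwise.
\end{lemma}

\begin{proof}
If the reduction is potentially multiplicative, then $\rho=\chi\otimes\mathrm{sp}(2)$ with $\chi^2=1$, and $\Sym^{2j-1}\rho=\chi\otimes\mathrm{sp}(2j)$. Here $a(\rho)$ is $1$ or $2a(\chi)$, so $f_p=0$, and the lemma follows from \eqref{eq:special}.

Assume from now on that the reduction is potentially good. Then $\rho$ is a semisimple representation of the Weil group, and inertia has finite image. By Serre and Tate \cite[Theorem 3]{ST}, the traces are rational before the twist. Thus, if $g$ acts on the residue field as the $d$-th power of Frobenius,
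\begin{equation}\label{eq:trace}
\tr\rho(g)\in p^{d/2}\,\Q .
\end{equation}
If $\rho$ is reducible, then $\rho=\chi\oplus\chi^{-1}$. In this case $a(\rho)$ is even, and $W_{j,p}=\chi(-1)^j$ by \eqref{eq:rules}, so the lemma holds.

Suppose that $\rho$ is irreducible. Some power of Frobenius is central in the image, and so acts as $\pm1$. The image is therefore a finite non-abelian subgroup $\Gamma\subset\mathrm{SL}_2(\CC)$. By \eqref{eq:trace}, the square of every trace is a rational integer, so the orders of the elements of $\Gamma$ lie in $\{1,2,3,4,6,8,12\}$. An element of order $8$ has trace $\pm\sqrt2$ and forces $p=2$, and an element of order $12$ has trace $\pm\sqrt3$ and forces $p=3$. It follows that $\Gamma$ is dicyclic of order $8$, $12$, $16$ or $24$, binary tetrahedral, or binary octahedral.

For $j\in\Z$, let $\psi_j$ be the class function on $\Gamma$ whose value at an element with eigenvalues $e^{\pm i\theta}$ is $\sin(2j\theta)/\sin\theta$. For $j\ge1$ this is the character of $\Sym^{2j-1}\rho$, while $\psi_0=0$ and $\psi_{-j}=-\psi_j$. Extending $w$ multiplicatively to differences of symplectic characters, we define $W_{j,p}:=w(\psi_j)$. This is even in $j$, and $W_{0,p}=1$. It remains to compute the root number of
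$$D:=\psi_{j+6}-\psi_j=\frac{2\cos((2j+6)\theta)\sin6\theta}{\sin\theta}.$$
This function equals $\pm12$ at $\pm1$, and vanishes at every other element whose order is not $8$. Let $R$ be the character of $\Gamma$ induced from the non-trivial character of $\{\pm1\}$. It equals $\pm|\Gamma|/2$ at $\pm1$ and vanishes elsewhere. Also $R=\sum(\dim\tau)\tau$, the sum being over the irreducible representations on which $-1$ acts non-trivially.

\emph{Case 1: $\Gamma$ has no element of order $8$.} Then $|\Gamma|$ divides $24$ and $D=(24/|\Gamma|)R$. If $|\Gamma|=12$, then $R=2\rho+\chi+\chi^{-1}$ with $\chi$ of order $4$, and $D=2R$. For the other groups every $\tau$ in the sum has dimension $2$, and is either symplectic or, for the binary tetrahedral group, one of a pair of mutually dual representations. In each case $D$ is twice a symplectic character, so $w(D)=1$. We must also check that $f_p=0$. If $p=2$, all the traces are rational, so by \eqref{eq:trace} they vanish when $d$ is odd. Hence $\rho\otimes\eta\cong\rho$, and $a(\rho)$ is even by \eqref{eq:rules}.

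\emph{Case 2: $\Gamma$ has an element of order $8$.} Then $p=2$ and $|\Gamma|$ is $16$ or $48$. By \eqref{eq:trace}, the character of $\rho':=\rho\otimes\eta$ is obtained from that of $\rho$ by $\sqrt2\mapsto-\sqrt2$. So $\rho'$ is a second irreducible representation of $\Gamma$. The representations occurring in $R$ are $\rho$ and $\rho'$, together with $\Sym^3\rho$ if $|\Gamma|=48$. Therefore
$$\frac{24}{|\Gamma|}R=\begin{cases}3(\rho+\rho')&\text{if }|\Gamma|=16,\\ \rho+\rho'+2\Sym^3\rho&\text{if }|\Gamma|=48.\end{cases}$$
The character $\rho-\rho'$ is supported on the elements of order $8$, and equals $2\sqrt2$ when $\theta=\pi/4$. At those elements $D=-2\sqrt2\,c$, where $c:=\cos((j+3)\pi/2)$ is an integer congruent to $j$ modulo $2$. Both functions change sign when $\theta$ is replaced by $3\pi/4$. Hence
$$D=\frac{24}{|\Gamma|}R-c(\rho-\rho'),\qquad w(D)=\big(w(\rho)w(\rho')\big)^{1+c}=(-1)^{a(\rho)(j+1)}.$$
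Since $\rho$ is irreducible we have $a(\rho)\ge2$, and $v_2(N)\le8$ for every elliptic curve over $\Q$ (see \cite{BK}). So $a(\rho)$ is odd if and only if $f=1$, which gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:signs}]
At the real place, $\Sym^{2j-1}E$ is the sum of the two-dimensional parameters of weights $2,4,\dots,2j$. The parameter of weight $2k$ has root number $(-1)^k$ \cite[\S5.3]{De}. Thus
$$W_j=(-1)^{j(j+1)/2}\prod_pW_{j,p}.$$
The first factor changes sign when $j$ increases by $6$, so the first relation follows from \eqref{eq:local}. Taking $j=-2$ and $j=0$ in \eqref{eq:local} gives $W_{4,p}=(-1)^{f_p}W_{2,p}$ and $W_{6,p}=(-1)^{f_p}W_{0,p}$. The first factor equals $-1,1,-1$ for $j=2,4,6$, and the other two relations follow. For a semistable curve, \eqref{eq:special} gives $\prod_pW_{j,p}=(-1)^\nu$ for all $j$.
\end{proof}

\section{Proof of the density formulas (Theorems \ref{thm:mazur} and \ref{thm:threshold})}

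The argument has three steps. We first show that the $n$-th symmetric power contributes a variance asymptotic to $n\log n$; the value of the constant matters. We then express $\delta(V)$, up to a small error, in terms of the ratio of a mean to a standard deviation. Finally we show that for $V=V_{\alpha,\eps}$ the standard deviation is asymptotic to $\frac2\pi\sin\alpha\log\frac1\eps$, and that the ratio tends to $\kappa(\alpha)$.

Implied constants may depend on $E$, $h$ and $\alpha$. We write $\sum_\gamma^{(n)}$ for a sum over the ordinates of the non-trivial zeros of $L(s,\Sym^nE)$, counted with multiplicity, and we set
$$m_n:=(-1)^{n+1}-2r_n,\qquad b_n:=\sum_{\gamma\ne0}^{(n)}\frac1{\frac14+\gamma^2}.$$

The completed function $\Lambda_n(s)=q_n^{s/2}L_\infty(s,\Sym^nE)L(s,\Sym^nE)$ is entire of order $1$ and satisfies $\Lambda_n(s)=w_n\Lambda_n(1-s)$. Its factor at infinity is
$$\prod_{0\le k<n/2}\Gamma_\CC\Big(s+\frac n2-k\Big),$$
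multiplied by $\Gamma_\R(s)$ or $\Gamma_\R(s+1)$ when $n$ is even. The local parameters at the finite primes have absolute value at most $1$. The ramification breaks of $\Sym^n\rho$ do not exceed the largest break of $\rho$, so $\log q_n\ll n$.

\begin{lemma}\label{lem:zeros}
Assume GRH. Then $b_n\sim n\log n$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The function $\Lambda_n(\frac12+u)$ is even or odd, so it is a constant multiple of $u^{r_n}\prod_{\gamma>0}(1+u^2/\gamma^2)$. For fixed $u>\frac12$, Stirling's formula and the absolutely convergent Euler product give
$$\sum_\gamma^{(n)}\frac u{u^2+\gamma^2}=\frac{\Lambda_n'}{\Lambda_n}\Big(\frac12+u\Big)=\frac12n\log n+O_u(n).$$
Hence the functions
$$F_n(z):=\frac1{n\log n}\sum_\gamma^{(n)}\frac1{z+\gamma^2}\qquad(n\ge2)$$
tend to $1/(2\sqrt z)$ for real $z>\frac14$. They are holomorphic in $\Re z>0$, where $|F_n(z)|\le\max(1,1/\Re z)F_n(1)$. By Vitali's theorem the convergence holds throughout this half-plane. Since $r_n/(n\log n)\le zF_n(z)$ for every $z>0$, we deduce that $r_n=o(n\log n)$. The lemma follows from $b_n+4r_n=F_n(\frac14)\,n\log n$.
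\end{proof}

Put $\|F\|_Y^2:=\frac1Y\int_0^Y|F(y)|^2dy$ and $A_n(y):=ye^{-y/2}S_{U_n}(e^y)$. The next two lemmas are versions of results of Sarnak \cite{Sa} and Devin \cite[\S2.2]{Dev}, which rest on the method of \cite{RS}.

\begin{lemma}\label{lem:meansquare}
Assume GRH. Uniformly for $n\ge1$ and $Y\ge1$ we have $\|A_n\|_Y\ll n\log2n$. For each fixed $n$,
\begin{equation}\label{eq:B2}
\lim_{H\to\infty}\limsup_{Y\to\infty}\bigg\|A_n(y)-m_n+\sum_{0<|\gamma|\le H}^{(n)}\frac{e^{i\gamma y}}{\frac12+i\gamma}\bigg\|_Y=0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_n(x)$ be the summatory function of the Dirichlet coefficients of $-\frac{L'}L(s,\Sym^nE)$. Under GRH it is $O_n(\sqrt x\log^2x)$. Plancherel's theorem therefore gives, with $s=\frac12+\frac1Y+it$,
\begin{equation}\label{eq:plancherel}
\int_0^\infty|\Psi_n(e^y)|^2e^{-(1+2/Y)y}dy=\frac1{2\pi}\int_\R\Big|\frac{L'}L(s,\Sym^nE)\Big|^2\frac{dt}{|s|^2}.
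\end{equation}
Let $k\in\Z$ and $\ell:=n\log(n+|k|+2)$. By \cite[Proposition 5.7]{IK}, whose constants are absolute, there are $O(\ell)$ ordinates with $|\gamma-k|\le2$, and for $k\le t\le k+1$ we have
$$\frac{L'}L(s,\Sym^nE)=\sum_{|\gamma-k|\le2}^{(n)}\frac1{\frac1Y+i(t-\gamma)}+O(\ell).$$
Each term has $L^2(dt)$-norm $O(\sqrt Y)$, so the interval $[k,k+1]$ contributes $O(Y\ell^2/(1+k^2))$ to \eqref{eq:plancherel}. Summing over $k$ gives $\|e^{-y/2}\Psi_n(e^y)\|_Y\ll n\log2n$.

Let $\Theta_n(x):=\sum_{p\le x}U_n(\theta_p)\log p$ and $B_n(y):=e^{-y/2}\Theta_n(e^y)$. As $\Psi_n(x)-\Theta_n(x)\ll n\sqrt x$, we also have $\|B_n\|_Y\ll n\log2n$. Partial summation gives, for $y\ge\log2$,
$$A_n(y)-B_n(y)=\int_{\log2}^yB_n(u)\frac y{u^2}e^{-(y-u)/2}du .$$
Here $y/u^2\ll(1+y-u)/u$, and $B_n$ vanishes below $\log 2$. Young's inequality now yields $\|A_n-B_n\|_Y\ll\|B_n(y)/y\|_Y$. This is $O(n\log2n)$, which proves the first assertion, and it tends to $0$ as $Y\to\infty$ when $n$ is fixed.

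It is therefore enough to prove \eqref{eq:B2} with $B_n$ in place of $A_n$. Since $\int U_n(2\theta)\,d\mu=(-1)^n$, the Sato--Tate law shows that
$$\Psi_n(x)-\Theta_n(x)=\sum_{p\le\sqrt x}U_n(2\theta_p)\log p+O_n(x^{1/3})=((-1)^n+o(1))\sqrt x .$$
In the explicit formula for $e^{-y/2}\Psi_n(e^y)$, a zero $\frac12+i\gamma$ contributes $-e^{i\gamma y}/(\frac12+i\gamma)$, so the central zeros contribute $-2r_n$. The remainder after truncation at height $H$ has limiting mean square $O_n((\log H)^2/H)$; this is the estimate of \cite[Lemma 2.2]{RS}, which depends only on the zero-counting bound (see \cite{ANS} for automorphic $L$-functions). This proves \eqref{eq:B2}.
\end{proof}

A test function has an expansion $V=\sum_{n\ge1}c_nU_n$ in which the $c_n$ decay faster than any power of $n$. Write $\ord_n(\gamma)$ for the order of $L(s,\Sym^nE)$ at $\frac12+i\gamma$, and define
$$M(V):=\sum_{n\ge1}c_nm_n,\qquad \sigma(V)^2:=\sum_{\gamma\in\R\smallsetminus\{0\}}\frac{\big(\sum_nc_n\ord_n(\gamma)\big)^2}{\frac14+\gamma^2}.$$

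\begin{lemma}\label{lem:density}
Assume GRH, and let $V\ne0$ be a test function. Then
\begin{equation}\label{eq:parseval}
\lim_{Y\to\infty}\big\|ye^{-y/2}S_V(e^y)-M(V)\big\|_Y=\sigma(V).
\end{equation}
If LI also holds, then $\sigma(V)^2=\sum_nc_n^2b_n$, the density $\delta(V)$ exists, and
\begin{equation}\label{eq:berry}
\delta(V)=\Phi\Big(\frac{M(V)}{\sigma(V)}\Big)+O\Big(\frac{\max_n|c_n|}{\sigma(V)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $ye^{-y/2}S_V(e^y)=\sum_nc_nA_n(y)$. By Lemma \ref{lem:meansquare}, the terms with $n>K$ have total norm $O(\sum_{n>K}|c_n|n\log2n)$, uniformly in $Y$. By \eqref{eq:B2}, our function is thus the limit in the seminorm $\limsup_Y\|\cdot\|_Y$ of the trigonometric polynomials
$$\sum_{n\le K}c_n\bigg(m_n-\sum_{0<|\gamma|\le H}^{(n)}\frac{e^{i\gamma y}}{\frac12+i\gamma}\bigg),$$
as $H\to\infty$ and then $K\to\infty$. Parseval's identity for these polynomials gives \eqref{eq:parseval} in the limit.

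Under LI, the Kronecker--Weyl theorem shows that the phases $\gamma y$ with $\gamma>0$ are distributed like independent uniform angles $\varphi_\gamma$. Approximation in the above seminorm controls the averages of bounded Lipschitz functions. Hence $ye^{-y/2}S_V(e^y)$ has as limiting distribution the law of
$$X=M(V)+\sum_{n\ge1}\sum_{\gamma>0}^{(n)}\frac{2c_n\cos\varphi_\gamma}{(\frac14+\gamma^2)^{1/2}}.$$
Its variance is $\sum_nc_n^2b_n$. It has no atoms, since one of its independent summands has none. Therefore $\delta(V)$ exists and equals the probability that $X>0$. Each random summand is centred and bounded by $4\max|c_n|$, so the third absolute moments add up to at most $4\sigma(V)^2\max|c_n|$. The Berry--Esseen inequality gives \eqref{eq:berry}.
\end{proof}

\begin{lemma}\label{lem:coefficients}
Let $c_n$ be the coefficients of $V_{\alpha,\eps}$. For $m\ge2$ and small $\eps$,
\begin{equation}\label{eq:coeff}
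c_{m-1}=-\frac{4\sin\alpha}\pi\cdot\frac{\cos m\alpha}m+O\Big(\eps+\frac1{m^2}\Big),\qquad c_{m-1}\ll\frac1m\min\Big(1,\frac1{(m\eps)^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $G=G_{\alpha,\eps}$. Constants are orthogonal to $U_{m-1}$, so
$$c_{m-1}=\frac2\pi\int_0^\pi G(\theta)\sin\theta\sin m\theta\,d\theta=\frac2{\pi m}\int_0^\pi\big(G'(\theta)\sin\theta+G(\theta)\cos\theta\big)\cos m\theta\,d\theta .$$
On $[0,\pi]$ the function $G'$ is supported within $O(\eps)$ of $\alpha$, has integral $-2$, and has $L^1$-norm $O(1)$. The part of the last integral containing $G'$ is therefore $-2\sin\alpha\cos m\alpha+O(m\eps)$. The other part is $O(1/m)$, by a further integration by parts. This proves the first estimate, and the second when $m\le1/\eps$. For larger $m$, note that $G(\theta)\sin\theta$ is smooth, odd and $2\pi$-periodic, and that its third derivative has $L^1$-norm $O(\eps^{-2})$. Its $m$-th Fourier coefficient is thus $O(m^{-3}\eps^{-2})$.
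\end{proof}

\begin{lemma}\label{lem:asymptotics}
Assume GRH, LI and MV, and put $\mathcal L:=\log(1/\eps)$. As $\eps\to0$,
$$\sigma(V_{\alpha,\eps})=\frac{2\sin\alpha}\pi\,\mathcal L+o(\mathcal L),\qquad M(V_{\alpha,\eps})=\frac{2\sin\alpha}\pi\,\kappa(\alpha)\mathcal L+o(\mathcal L).$$
\end{lemma}

\begin{proof}
We insert \eqref{eq:coeff} into $\sum_mc_{m-1}^2b_{m-1}$ and use Lemma \ref{lem:zeros}. The terms with $m>1/\eps$ contribute $\ll\eps^{-4}\sum_{m>1/\eps}m^{-5}\log m\ll\mathcal L$. The error term in \eqref{eq:coeff} contributes $\ll\sum_{m\le1/\eps}(\eps+m^{-2})\log m\ll\mathcal L$. Hence
$$\sigma(V_{\alpha,\eps})^2=\frac{16\sin^2\alpha}{\pi^2}\sum_{m\le1/\eps}\frac{1+\cos2m\alpha}2\cdot\frac{\log m}m+o(\mathcal L^2)=\frac{4\sin^2\alpha}{\pi^2}\mathcal L^2+o(\mathcal L^2),$$
because the partial sums of $\cos2m\alpha$ are bounded for $0<\alpha<\pi$.

For the mean, we have $m_n=w_n-2e_n$ for odd $n$, and $m_n=-1-2e_n$ for even $n$. By \eqref{eq:coeff} and MV,
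$$\sum_n|c_n|e_n\ll\sum_{k\ge0}4^{-k}\sum_{n\le2^k/\eps}\frac{e_n}n=o(\mathcal L).$$
In what remains, the terms with $m>1/\eps$ and the error term in \eqref{eq:coeff} contribute $O(1)$. Separating $m=2j$ from odd $m$, we obtain
$$M(V_{\alpha,\eps})=-\frac{4\sin\alpha}\pi\bigg(\sum_{2j\le1/\eps}\frac{W_j\cos2j\alpha}{2j}-\sum_{\substack{3\le m\le1/\eps\\ m\text{ odd}}}\frac{\cos m\alpha}m\bigg)+o(\mathcal L).$$
The second sum is bounded, since $e^{2i\alpha}\ne1$. For the first, recall from Proposition \ref{prop:signs} that $W_j$ has period $12$. If $\alpha\in\frac\pi{12}\Z$, then so does $W_j\cos2j\alpha$, and its average is $-\kappa(\alpha)$. Otherwise $e^{24i\alpha}\ne1$, and the partial sums over each residue class modulo $12$ are bounded. In both cases
$$\sum_{j\le J}W_j\cos2j\alpha=-\kappa(\alpha)J+O(1).$$
By partial summation the first sum is $-\frac12\kappa(\alpha)\mathcal L+O(1)$, and the lemma follows.
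\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
The coefficients of $V_{\alpha,\eps}$ are uniformly bounded. Lemma \ref{lem:asymptotics} and \eqref{eq:berry} therefore give $\delta(V_{\alpha,\eps})\to\Phi(\kappa(\alpha))$. At $\alpha=\pi/4$, formula \eqref{eq:kappa} reads
$$12\kappa(\pi/4)=W_2-W_4+W_6-W_8+W_{10}-W_{12}.$$
We apply Proposition \ref{prop:signs}. If $f=1$, then $W_{j+6}=W_j$ for even $j$, and the terms cancel in pairs. If $f=0$, then $W_{j+6}=-W_j$, $W_4=-W_2$ and $W_6=-(-1)^\nu$, so the sum equals $2(2w_3-(-1)^\nu)$. For a semistable curve $w_3=w_1=-(-1)^\nu$, which gives $\kappa(\pi/4)=w_1/2$. The assertion that exactly one of the two thresholds is biased follows from this and from the value of $\kappa(\pi/2)$ found below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mazur}]
We have shown that $\delta_E(\pi/2)=\Phi(\kappa(\pi/2))$, and
$$\kappa(\pi/2)=-\frac1{12}\sum_{j=1}^6(-1)^j(W_j+W_{j+6}).$$
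If $f=0$, every term vanishes by Proposition \ref{prop:signs}. If $f=1$, the terms with odd $j$ vanish, while $W_{j+6}=W_j$ for even $j$, $W_4=W_2$ and $W_6=(-1)^\nu$. Thus
$$\kappa(\pi/2)=-\frac{W_2+W_4+W_6}6=-\frac{2w_3+(-1)^\nu}6,$$
which is not zero. Since $h$ is odd, the coefficients $c_n$ of $V_{\pi/2,\eps}$ vanish for even $n$, so only the odd symmetric powers have been used.
\end{proof}

\begin{remark}
The two limits can be merged into a single race. For each large integer $k$, choose $Y_k$ such that the proportion defining $\delta(V_{\alpha,1/k})$ is within $2^{-k}$ of its limit for all $Y\ge Y_k$. Let $k(y)$ be any non-decreasing, unbounded, integer-valued function with $y\ge Y_{k(y)}$ for large $y$, and use the parameter $\eps=1/k(\log x)$ at the point $x$. Adding the errors over the intervals on which $k(y)$ is constant shows that the resulting function of $x$ is positive on a set of logarithmic density exactly $\Phi(\kappa(\alpha))$.
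\end{remark}

\section{Proof of the extreme bias (Theorem \ref{thm:extreme})}

As in \cite{Fi}, a bound on multiplicities controls the variance, and Chebyshev's inequality takes the place of LI. Here the large mean is built from many symmetric powers, using the divergence of $\sum1/(n\log n)$.

\begin{proof}[Proof of Theorem \ref{thm:extreme}]
For odd $n$ the integer $m_n=1-2r_n$ is odd, so $|m_n|\ge1$. Define
$$V:=\sum_{\substack{3\le n\le K\\ n\text{ odd}}}\frac{\sgn m_n}{n\log n}\,U_n,\qquad Z_K:=\sum_{\substack{3\le n\le K\\ n\text{ odd}}}\frac1{n\log n}.$$
Then $V(\theta)=P(2\cos\theta)$ for an odd polynomial $P$, and $M(V)\ge Z_K$. By the Cauchy--Schwarz inequality and BM,
$$\Big(\sum_nc_n\ord_n(\gamma)\Big)^2\le C\sum_nc_n^2\ord_n(\gamma)\qquad(\gamma\ne0).$$
Lemma \ref{lem:zeros} then gives $\sigma(V)^2\le C\sum_nc_n^2b_n\ll Z_K$. Wherever $S_V(e^y)\le0$, the function inside the norm in \eqref{eq:parseval} has absolute value at least $M(V)$. Therefore
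$$1-\underline\delta(V)\le\frac{\sigma(V)^2}{M(V)^2}\ll\frac1{Z_K},$$
and the right-hand side tends to $0$ as $K\to\infty$.
\end{proof}

\appendix
\section{Comparison with the unsmoothed race}\label{app}

The table lists, to four decimal places, the limiting density at the biased one of our two thresholds.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$w_3$&$\nu$&$\delta_E(\pi/2)$ when $v_2(N)\in\{3,5,7\}$&$\delta_E(\pi/4)$ otherwise\\
\hline
$+1$&even&$0.3085$&$0.5662$\\
$+1$&odd&$0.4338$&$0.6915$\\
$-1$&even&$0.5662$&$0.3085$\\
$-1$&odd&$0.6915$&$0.4338$\\
\hline
\end{tabular}
\end{center}

The rest of this appendix is heuristic. The logarithm of the analytic conductor of $\Sym^nE$ is about $n\log n$. At a given $x$, one therefore expects the limiting distribution to describe $S_{U_n}(x)$ only for $n$ up to some $n_0$ with $n_0\log n_0\asymp\log x$. For larger $n$ this sum should behave like a sum of independent terms, with variance about $\log x$ after multiplication by $(\log x)/\sqrt x$. These $n$ would add only $\sum_{n>n_0}n^{-2}\log x\asymp\log\log x$ to a variance of order $(\log\log x)^2$. So $T(x)$ should behave like the smoothed race with $\log(1/\eps)\sim\log\log x$, and Lemma \ref{lem:asymptotics} suggests the following.

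\begin{conjecture}
The function
$$\frac\pi2\cdot\frac{\log x}{\sqrt x\,\log\log x}\,T(x)$$
has a Gaussian limiting logarithmic distribution, with mean $\kappa(\pi/2)$ and variance $1$.
\end{conjecture}

In this normalisation the rank of $E$ shifts the mean by $O(r_1/\log\log x)$. This would explain why the rank dominates the graphs in \cite{Ma} although it does not appear in Theorem \ref{thm:mazur}.

\end{document}
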